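\documentclass[10pt,a4paper]{article}
\usepackage[vmargin=32mm,hmargin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathscr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\hB}{\widehat{\mathcal{B}}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\title{Uniformly Analytic Finite Range Decomposition for Gaussian Measures
with Optimal Regularity}
\author{Claude}
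\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the covariance of a gradient Gaussian vector field on
$(\Z/L^N\Z)^d$ as a function of its coefficient matrix $A$. Buchholz split it
into finite range pieces which have finitely many controlled discrete
derivatives and whose relative dependence on $A$ decays like a power in Fourier
space. We construct one decomposition which is smooth to all orders, obeys
matching upper and lower Fourier bounds, and is holomorphic in $A$ with a radius
independent of the scale. The relative dependence of its $k$-th piece on $A$
decays like $\exp(-\psi(L^{k-1}|p|))$. We prove that such a rate can be attained
if and only if $\int_1^\infty\psi(t)t^{-2}\,\dd t<\infty$. All constants are
independent of $L$. It follows that the Gaussian integration map is holomorphic
in $A$, with bounds that depend only on the number of blocks seen by the
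integrand.
\end{abstract}
{\small\noindent{\bf keywords:} finite range decomposition, gradient Gaussian
field, Ingham's condition, renormalisation}

\section{Introduction}

This paper is about finite range decompositions of Gaussian fields on the torus
$T_N=(\Z/L^N\Z)^d$ and about the way they vary with the field. The covariance is
$\ms C_A=\ms A^{-1}$, where $\ms A$ is an elliptic difference operator with
constant coefficients $A$, for instance $\nabla^*A\nabla$. One wants to write
$\ms C_A=\sum_k\ms C_{A,k}$ with covariances $\ms C_{A,k}$ that have range of
order $L^k$ and are smooth on the scale $L^{k-1}$. The field then becomes a sum
of independent fields, one for each scale.

Radial kernels were decomposed by Hainzl and Seiringer \cite{HS}, and the lattice
Green's function by Brydges, Guadagni and Mitter \cite{BGM}. Brydges and
Talarczyk \cite{BT} treated general elliptic forms by iterating averaged
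projections. Adams, Koteck\'y and M\"uller \cite{AKM} carried this over to lattice
systems and obtained kernels that are analytic in $A$, with bounds that lose a
power of $L$. Their pieces are homogeneous of degree $-1$ in $A$, so the relative
dependence on $A$ does not decay at high frequencies. Bauerschmidt \cite{Bau}
gave a construction by functional calculus. Variable coefficients and white noise
representations are studied in \cite{Runa,Schw}. For scalar fields and a small
scalar parameter, Bauerschmidt, Park and Rodriguez \cite{BPR} built a
decomposition by a series expansion in the parameter, using bump functions whose
Fourier transforms decay like a stretched exponential.

The closest earlier work is that of Buchholz \cite{Buc}. Given integers
$\tilde n>n$, he found a decomposition with $n$ controlled discrete derivatives
and with lower bounds in Fourier space, for which the quotient of
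$D_A^\ell\hC_{A,k}$ and $\hC_{A,k}$ decays like the power $\tilde n-n$ of the
rescaled frequency. The bound on this quotient carries a factor
$L^{4(d+\tilde n)+2}$, and its growth in $\ell$ is not controlled. To our
knowledge this is still the strongest result of its kind.

We improve it in four respects.
\begin{enumerate}
\item The quotient decays like $\exp(-\psi(L^{k-1}|p|))$, for any weight $\psi$
with $\int_1^\infty\psi(t)t^{-2}\,\dd t<\infty$. We also show that no finite
range decomposition achieves such a rate when the integral diverges.
\item The same decomposition has controlled discrete derivatives of all orders.
\item The bounds grow like $\ell!\,\delta^{-\ell}$, where $\delta$ does not depend
on $k$, $N$ or $L$.
\item The upper and lower bounds match, and neither they nor the quotient bound
lose a power of $L$.
\end{enumerate}

The construction combines several known ideas. We solve $\ms A\varphi=f$ by a
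Richardson iteration preconditioned with the Laplacian, a classical device in
numerical analysis \cite{CG}. The inverse Laplacian is replaced by polynomial
approximations of Chebyshev type, as in \cite{Bau}, and the successive remainders
are telescoped, as in \cite{BT}. The number of steps on each scale is chosen as
in Ingham's products \cite{Ing}. From \cite{Buc} we take the idea of exchanging a
part that does not depend on $A$ for one with slower decay. What makes these fit
together is that every piece turns out to be a power series \emph{with
non-negative coefficients} in a single contraction.

Our motivation is the renormalisation group method of Brydges and Yau \cite{BY}.
In anisotropic models the matrix $A$ has to be tuned, so one must differentiate
the map $F\mapsto\E_{A,k}F$ in $A$. The estimates of \cite{Buc} permit this
without loss of regularity and are used for that purpose in \cite{ABKM}. We prove
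that this map is holomorphic, uniformly in $k$, $N$ and $L$. In the bounds we
replace the diameter of the set on which $F$ depends by the number of blocks it
meets.

Section \ref{sec:setting} contains the setting and the two main theorems. The
decomposition is constructed in Section \ref{sec:construction}, and the
integration map is treated in Section \ref{sec:map}. The appendix proves that the
condition on $\psi$ is necessary.

Notation: Inequalities between Hermitian matrices refer to their quadratic forms,
and a scalar stands for that multiple of the identity. The operator norm is
$\norm\cdot$ and the Hilbert--Schmidt norm is $\norm\cdot_\HS$. We write
$f\asymp g$ if $cg\le f\le Cg$. The constants $c,C>0$ may depend on the data
$d,m,\mc M,\omega,\Omega,\psi,s$ introduced below. Unless we say otherwise, they
do not depend on $L$, $N$, $k$, $p$, $\ell$ or $A$.

\section{Setting and Main Result}\label{sec:setting}

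We keep the setting of \cite{Buc}. Let $d\ge2$, $m\ge1$, $N\ge1$, and let
$L\ge3$ be odd. The space $\mc V_N=(\R^m)^{T_N}$ carries the scalar product
$\langle\varphi,\varphi'\rangle=\sum_x\varphi(x)\cdot\varphi'(x)$, and $\mc X_N$
is the subspace of fields with sum zero. We write $|x|_\infty$ for the maximum
distance from $x$ to $0$ on the torus,
$\nabla_j\varphi(x)=\varphi(x+e_j)-\varphi(x)$, and
$-\Delta=\sum_j\nabla_j^*\nabla_j$.

Fix a finite set $\mc M\subset\mathbb N_0^d\setminus\{0\}$ containing
$e_1,\dots,e_d$. Put $R=\max_{\alpha\in\mc M}|\alpha|_\infty$ and
$\mc G=(\R^m)^{\mc M}$. A symmetric operator $A=(A_{\alpha\beta})$ on $\mc G$
defines
\[
 \ms A=\sum_{\alpha,\beta\in\mc M}(\nabla^\alpha)^*A_{\alpha\beta}\nabla^\beta ,
\]
which has range at most $R$. We also allow complex $A$ with $A^T=A$.

The dual torus is $\widehat T_N=2\pi L^{-N}\Z^d\cap(-\pi,\pi)^d$, and
$\widehat\varphi(p)=\sum_xe^{-ip\cdot x}\varphi(x)$. A translation invariant
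operator $\ms B$ on $\mc X_N$ is the convolution with a unique matrix valued
kernel $\mc B$ of sum zero. It is determined by its symbol $\hB(p)$,
$p\in\widehat T_N\setminus\{0\}$. For all $\tau>0$ we have
\begin{equation}\label{eq:count}
 \#\{p\in\widehat T_N:0<|p|\le\tau\}\le C(L^N\tau)^d .
\end{equation}
With $\xi_j(p)=e^{ip_j}-1$, the symbols of $-\Delta$ and $\ms A$ are
\[
 \lambda(p)=\sum_j|\xi_j(p)|^2,\qquad
 \hA(p)=\sum_{\alpha,\beta\in\mc M}\overline{\xi(p)^\alpha}A_{\alpha\beta}\,\xi(p)^\beta .
\]
On $[-\pi,\pi]^d$ we have $\lambda\le4d$ and
$4\pi^{-2}|p|^2\le\lambda\le|p|^2$. Since
$|\xi^\alpha|^2\le4^{|\alpha|-1}\lambda$, where $|\alpha|=\sum_j\alpha_j$, every
real or complex $A$ satisfies
\begin{equation}\label{eq:kappa}
 \norm{\hA(p)}\le\kappa\norm A\lambda(p),\qquad
 \kappa=\sum_{\alpha\in\mc M}4^{|\alpha|-1}.
\end{equation}
For $0<\omega\le\Omega$ let $\mc E(\omega,\Omega)$ be the set of real symmetric
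$A$ such that
\[
 \omega\lambda(p)\le\hA(p)\le\Omega\lambda(p)\qquad\text{for all }p\in[-\pi,\pi]^d .
\]
The class $\mc L(\mc G,\omega_0,\Omega_0)$ of \cite{Buc} is defined by
$\norm A\le\Omega_0$ and $(z,Az)\ge\omega_0\sum_j|z_{e_j}|^2$. It is contained in
$\mc E(\omega_0,\kappa\Omega_0)$.

For $A\in\mc E(\omega,\Omega)$ let $\ms C_A$ be the inverse of $\ms A$ on
$\mc X_N$. A \emph{finite range decomposition} is a representation
$\ms C_A=\sum_{k=1}^{N+1}\ms C_{A,k}$ by non-negative translation invariant
operators such that, for $k\le N$, the kernel $\mc C_{A,k}$ is constant on
$\{|x|_\infty\ge L^k/2\}$. For a function $G$ of $A$ we denote by
$\norm{D_A^\ell G}$ the supremum of
$\norm{\frac{\dd^\ell}{\dd t^\ell}G(A+t\dot A)|_{t=0}}$ over symmetric $\dot A$
with $\norm{\dot A}\le1$.

For comparison we recall the estimates of Buchholz; our proofs do not use them.
Let $\mathbf A_j=\{L^{-j-1}<|p|\le L^{-j}\}$ for $j\ge1$ and
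$\mathbf A_0=\{|p|>L^{-1}\}$.

\begin{theorem}[{\cite[Theorem 2.4]{Buc}}]\label{thm:old}
Let $L>3$ and $\tilde n>n$. There is a finite range decomposition for
$A\in\mc L(\mc G,\omega_0,\Omega_0)$ which satisfies \eqref{eq:real} below for
$|\alpha|\le n$, with a constant $C(\alpha,\ell)$ in place of
$C_\alpha\ell!\,\delta^{-\ell}$. With $\Lambda=L^{2(d+\tilde n)+1}$ and
$\ell\ge1$, it satisfies for $p\in\mathbf A_j$, $j<k$,
\begin{gather*}
 c\Lambda^{-1}L^{2j}L^{-(k-j)(d-1+n)}\le\hC_{A,k}(p)\le C\Lambda L^{2j}L^{-(k-j)(d-1+n)},\\
 \norm{D_A^\ell\hC_{A,k}(p)}\le C_\ell\Lambda L^{2j}L^{-(k-j)(d-1+\tilde n)} .
\end{gather*}
For $j\ge k$ one has $c\Lambda^{-1}L^{2k}\le\hC_{A,k}(p)\le CL^{2k}$ and
$\norm{D_A^\ell\hC_{A,k}(p)}\le C_\ell L^{2k}$. The constants depend on
$\tilde n$.
\end{theorem}

We call $\psi:[0,\infty)\to[0,\infty)$ a \emph{weight} if it is non-decreasing
and $\psi(t)/\ln t\to\infty$ as $t\to\infty$. Ingham's condition is
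\begin{equation}\label{eq:ingham}
 \int_1^\infty\frac{\psi(t)}{t^2}\,\dd t<\infty .
\end{equation}
If it holds we put
$\psi^*(\tau)=\int_1^\infty\psi(t)\min(1,\tau^2t^{-2})\,t^{-1}\dd t$. Examples are
$t^\sigma$ with $0<\sigma<1$, and $t/\ln^2(e^2+t)$. In both cases
$\psi^*\le C\psi$.

Our main theorem has two parameters. The weight $\psi$ governs the dependence on
$A$, and $s$ governs the decay of the pieces themselves. The choice $s=\infty$
gives smooth pieces. Finite $s$ gives polynomial lower bounds as in Theorem
\ref{thm:old}.

\begin{theorem}\label{thm:main}
Let $\psi$ be a weight that satisfies \eqref{eq:ingham}, let $s\in(0,\infty]$ and
$\Omega>0$. There are finite range decompositions
$\ms C_A=\sum_{k=1}^{N+1}\ms C_{A,k}$, defined for all $L$, $N$ and
$A\in\bigcup_{\omega>0}\mc E(\omega,\Omega)$, and scalar functions $\gamma_k$,
independent of $A$ and $N$, with the following properties. Let
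$A\in\mc E(\omega,\Omega)$, $1\le k\le N+1$, $p\in\widehat T_N\setminus\{0\}$, and
put
\[
 r=L^{k-1},\qquad\delta=\frac{\omega}{2\kappa},\qquad
 \Gamma_k(p)=\min(L^{2k},|p|^{-2})\,\gamma_k(p).
\]
\begin{enumerate}
\item[(i)] For $k\le N$ the kernel $\mc C_{A,k}$ is a polynomial in $A$. It
equals a matrix $M_k\le0$, independent of $A$, for $|x|_\infty>L^k/4$.
\item[(ii)] We have $c\,\Gamma_k(p)\le\hC_{A,k}(p)\le C\,\Gamma_k(p)$, where
\begin{equation}\label{eq:gamma}
\begin{aligned}
 \gamma_k(p)&\asymp(1+r|p|)^{-s}&&\text{if }s<\infty,\\
 e^{-C\psi^*(r|p|)}\le\gamma_k(p)&\le Ce^{-\psi(r|p|)}&&\text{if }s=\infty .
\end{aligned}
\end{equation}
\item[(iii)] The map $Z\mapsto\mc C_{A+Z,k}$ extends holomorphically to complex
symmetric $Z$ with $\norm Z<2\delta$. For $\norm Z\le\delta$ and all $\ell\ge1$,
\begin{align}
 \norm{\hC_{A+Z,k}(p)-\hC_{A,k}(p)}&\le C\norm Z\,e^{-\psi(r|p|)}\,\Gamma_k(p),
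 \label{eq:diff}\\
 \norm{D_A^\ell\hC_{A,k}(p)}\,\norm{\hC_{A,k}(p)^{-1}}
 &\le C\,\ell!\,\delta^{-\ell}e^{-\psi(r|p|)} .\label{eq:quot}
\end{align}
\item[(iv)] Let $\ell\ge0$ and let $\alpha$ be a multiindex. If $\ell=0$, assume
$|\alpha|<s-d+2$. Then for all $x\in T_N$
\begin{equation}\label{eq:real}
 \norm{\nabla^\alpha D_A^\ell\mc C_{A,k}(x)}\le
 C_\alpha\,\ell!\,\delta^{-\ell}L^{-(k-1)(d-2+|\alpha|)}\cdot
 \begin{cases}1&\text{if }d+|\alpha|>2,\\ \ln L&\text{if }d+|\alpha|=2.\end{cases}
\end{equation}
If $s=\infty$ and $\psi(t)=t^\sigma$, then
$C_\alpha\le C^{|\alpha|+1}(|\alpha|!)^{1/\sigma}$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:ingham} cannot be weakened, either for the pieces or for
their relative derivatives.

\begin{theorem}\label{thm:converse}
Let $\psi$ be a weight and fix $L$ and $A\in\mc E(\omega,\Omega)$. Suppose that
for every $N$ there is a finite range decomposition of $\ms C_A$, and that one of
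the following holds with a constant $C$ independent of $N$, $k$ and $p$.
\begin{enumerate}
\item[(a)] $\norm{\hC_{A,k}(p)}\le C|p|^{-2}e^{-\psi(L^{k-1}|p|)}$.
\item[(b)] The decomposition belongs to a differentiable family of finite range
decompositions of $\ms C_{tA}$, $t$ near $1$, and
$\norm{\frac{\dd}{\dd t}\hC_{tA,k}(p)|_{t=1}}\le
Ce^{-\psi(L^{k-1}|p|)}\norm{\hC_{A,k}(p)}$.
\end{enumerate}
Then $\psi$ satisfies \eqref{eq:ingham}.
\end{theorem}

Theorem \ref{thm:main} is proved in Section \ref{sec:construction} and Theorem
\ref{thm:converse} in the appendix.

\begin{remark}
\begin{enumerate}
\item Theorem \ref{thm:main} implies Theorem \ref{thm:old} for all $\tilde n$ at
once, up to the values of the constants. Take $s=d-1+n$ and $\psi(t)=\sqrt t$.
For $p\in\mathbf A_j$ with $j\ge k$ we have $\Gamma_k\asymp L^{2k}$. For $j<k$,
\[
 cL^{2j}L^{-(k-j)s}\le\Gamma_k(p)\le CL^{2s+2}L^{2j}L^{-(k-j)s}.
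\]
Since $e^{-\psi(t)}\le C_{\tilde n}(1+t)^{n-\tilde n}$, the derivatives obey the
upper bound with $d-1+\tilde n$ in place of $s$.
\item By the two theorems, the rate $\psi(t)=t/\ln^2(e^2+t)$ is attained in
\eqref{eq:quot}, while $\psi(t)=t/\ln(e+t)$ is impossible.
\item In contrast to Theorem \ref{thm:old}, the decomposition does not depend on
the lower ellipticity constant. Only the estimates do.
\end{enumerate}
\end{remark}

Let us explain the idea. In \cite{Bau,Buc} the dependence on $A$ enters through
polynomials in $\ms A$ of degree about $L^k$. In the scaling limit these become
entire functions of order at most $\frac12$, and a non-constant function of this
kind is unbounded on every sector. Replacing $A$ by $(1+z)A$ moves the spectrum
into a sector, so one should not expect (iii) from that construction. This
observation serves only as motivation. We work instead with the matrix
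\begin{equation}\label{eq:b}
 b_A(p)=1-\frac{\hA(p)}{\Omega\lambda(p)},\qquad\text{for which}\qquad
 \hA^{-1}=\frac1{\Omega\lambda}\,(1-b_A)^{-1}.
\end{equation}
For $A\in\mc E(\omega,\Omega)$ we have $0\le b_A\le1-\omega/\Omega$. Hence, by
\eqref{eq:kappa},
\begin{equation}\label{eq:rho}
 \norm{b_{A+Z}}\le\rho:=1-\frac\omega{2\Omega}\quad\text{if }\norm Z\le\delta,
 \qquad\norm{b_{A+Z}}<1\quad\text{if }\norm Z<2\delta .
\end{equation}
We shall split $(1-z)^{-1}$ into power series $F_k(z)$ with non-negative
coefficients, depending on $\lambda$, such that $F_k(b_A)/\lambda$ has finite
range. The sign of the coefficients gives positivity for real $A$ and the bound
$\norm{F_k(b_{A+Z})}\le F_k(\rho)$ for complex $Z$. It also allows us to remove
the constant terms $F_k(0)$. These add up to the Green's function of the
Laplacian, which we decompose separately and with slower decay.

\section{Construction of the Finite Range Decomposition}\label{sec:construction}

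In this section $p\in[-\pi,\pi]^d\setminus\{0\}$ and $d_*=\pi\sqrt d$, so that
$|p|\le d_*$. Polynomials in $\lambda$ are evaluated at $\lambda(p)$. A
polynomial of degree $t$ in $\lambda$ is the symbol of an operator of range at
most $t$.

For an integer $t\ge1$ define $u_t$ by
\[
 u_t(4d\sin^2\vartheta)=\frac1t\sum_{a=1}^t\sin^2(a\vartheta).
\]
Since $\cos2a\vartheta$ is a polynomial of degree $a$ in $\cos2\vartheta$, the
function $u_t$ is a polynomial of degree $t$ with $u_t(0)=0$. Thus
$v_t=u_t/\lambda$ is a polynomial of degree $t-1$.

\begin{lemma}\label{lem:u}
There are $c_0\in(0,1]$ and $C$, depending only on $d$, such that
\[
 c_0\min(1,t^2|p|^2)\le u_t\le\min(1,t^2|p|^2),\qquad
 |u_t-\tfrac12|\le\frac C{t|p|}.
\]
\end{lemma}

\begin{proof}
Write $\lambda(p)=4d\sin^2\vartheta$ with $0<\vartheta\le\pi/2$. Then
$|p|/d_*\le\sin\vartheta\le|p|$. The upper bound follows from
$|\sin a\vartheta|\le a\sin\vartheta$. The identity
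\[
 u_t=\frac12-\frac{\sin(t\vartheta)\cos((t+1)\vartheta)}{2t\sin\vartheta}
\]
gives the last estimate. It also gives $u_t\ge\frac14$ when
$t\sin\vartheta\ge2$. If $t\sin\vartheta<2$, then $t\vartheta<\pi$, and so
$\sin a\vartheta\ge\frac2\pi a\sin\vartheta$ for $a\le t/2$. Summing over these
$a$ yields $u_t\ge ct^2\sin^2\vartheta$ for $t\ge2$. Finally,
$u_1=\sin^2\vartheta$.
\end{proof}

Next we fix how often each $u_t$ is used. A \emph{multiplicity function} is a
non-decreasing map $\nu:(0,\infty)\to\mathbb N_0$ which vanishes exactly on an
interval $(0,t_\nu)$, $t_\nu<\infty$, and satisfies
\[
 \int_0^\infty\frac{\nu(t)}{t^2}\,\dd t\le\frac1{16R}.
\]
In particular $t_\nu\ge16$. If $h>0$ is non-decreasing and
$\int_1^\infty h(t)t^{-2}\,\dd t<\infty$, then
$\lceil h\rceil\mathbf 1_{[t_*,\infty)}$ is a multiplicity function for every
large $t_*$. We call it a \emph{truncation} of $h$. For $r\ge1$ let $\mc T_r$ be
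the multiset that contains $2^j$, $j\ge0$, exactly $\nu(2^{-j}r)$ times, and set
\[
 S_r=\sum_{t\in\mc T_r}u_t .
\]
Let $j_p$ be the least integer $j\ge0$ with $2^j|p|\ge1$. Then
$1\le2^{j_p}|p|\le d_*$.

\begin{lemma}\label{lem:T}
Let $\nu$ be a multiplicity function and $r\ge1$.
\begin{enumerate}
\item[(a)] The multisets $\mc T_r$ increase with $r$, $\mc T_1$ is empty, and
$\sum_{t\in\mc T_r}t\le r/(8R)$.
\item[(b)] If $Lr\ge t_\nu$, then $\mc T_{Lr}\setminus\mc T_r$ contains some
$t\ge Lr/(2t_\nu)$.
\item[(c)] $\displaystyle c_0\,\nu(r|p|/d_*)\le S_r\le
6\int_0^\infty\nu(t)\min(1,r^2|p|^2t^{-2})\,\frac{\dd t}t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y_j=2^{-j}r$. The first two claims in (a) are clear. Since $\nu$ is
monotone, $2^j\nu(y_j)\le2r\int_{y_j}^{2y_j}\nu(t)t^{-2}\,\dd t$. Summing over $j$
gives the third.

For (b) take the largest $j$ with $2^{-j}Lr\ge t_\nu$. Then $2^j>Lr/(2t_\nu)$ and
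$y_j<2t_\nu/L<t_\nu$. So $2^j$ occurs in $\mc T_{Lr}$ but not in $\mc T_r$.

For the lower bound in (c) keep only the terms with $t=2^{j_p}$. For the upper
bound use $u_{2^j}\le\min(1,r^2|p|^2y_j^{-2})$ and compare the terms with $t=2^j$
to the integral over $[y_j,2y_j]$. This costs a factor $4/\ln2<6$.
\end{proof}

We first decompose the Green's function of the Laplacian. Choose a multiplicity
function $\nu$ and a number $\varepsilon\in(0,\frac12]$ as follows.
\begin{itemize}
\item If $s=\infty$, let $\nu$ be a truncation of $1+\psi(d_*t)/c_0$ with
$\psi(t_\nu)\ge1$, and let $\varepsilon=\frac12$.
\item If $s<\infty$, let $\nu$ be a truncation of the constant
$\nu_0=\lceil2s\rceil$, and define $\varepsilon$ by
$(1-\varepsilon/2)^{2\nu_0}=2^{-s}$.
\end{itemize}
Define
\begin{equation}\label{eq:K}
 K_r=\prod_{t\in\mc T_r}(1-\varepsilon u_t),\qquad\gamma_k=K_{L^{k-1}}^2 .
\end{equation}
The polynomial $K_r$ has degree at most $r/8$ and takes values in $(0,1]$ on
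$[0,4d]$. Since $1-u/2\ge e^{-u}$ for $u\in[0,1]$,
\begin{equation}\label{eq:Klower}
 K_r^2\ge e^{-2S_r}.
\end{equation}

\begin{proposition}\label{prop:P}
The functions $\gamma_k$ satisfy \eqref{eq:gamma}. There are functions
$P_1,\dots,P_{N+1}$ of $\lambda$ with $\sum_kP_k=1/\lambda$ and
$P_k\asymp\Gamma_k$ on $\widehat T_N\setminus\{0\}$. For $k\le N$, $P_k$ is a
polynomial of degree at most $L^k/4$ with $P_k(0)\ge0$.
\end{proposition}

\begin{proof}
Let $r=L^{k-1}$. Suppose first that $s=\infty$. Then
$c_0\nu(t)\ge\psi(d_*t)-C$ for all $t>0$, and $\nu(t)\le C\psi(d_*t)$. Lemma
\ref{lem:T}(c) gives
\[
 \psi(r|p|)-C\le S_r\le C\psi^*(r|p|).
\]
Together with $e^{-2S_r}\le K_r^2\le e^{-S_r}$ this proves \eqref{eq:gamma}.

If $s<\infty$, then
$\ln K_r^2=2\nu_0\sum_{0\le j\le j^*}\ln(1-\varepsilon u_{2^j})$, where
$j^*=\lfloor\log_2(r/t_\nu)\rfloor$. By Lemma \ref{lem:u},
\[
 \sum_{0\le j<j_p}u_{2^j}+\sum_{j\ge j_p}|u_{2^j}-\tfrac12|\le C .
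\]
The function $u\mapsto\ln(1-\varepsilon u)$ is Lipschitz on $[0,1]$. Hence
$K_r^2\asymp2^{-sJ}$ with $J=\max(0,j^*-j_p+1)$. Since $2^J\asymp1+r|p|$, we
obtain \eqref{eq:gamma} again.

Now set $G_r=\big(1-\frac12(1-r^{-1})u_1\big)K_r^2$ for $r\ge1$, and
\[
 P_k=\frac{G_{L^{k-1}}-G_{L^k}}\lambda\quad(k\le N),\qquad
 P_{N+1}=\frac{G_{L^N}}\lambda .
\]
The sum is $1/\lambda$ because $G_1=1$. Each $G_r$ equals $1$ at $\lambda=0$, so
for $k\le N$ the function $P_k$ is a polynomial of degree at most
$2\deg K_{L^k}\le L^k/4$. We have $G_r\asymp K_r^2$. This settles $k=N+1$,
because $|p|\ge2\pi L^{-N}$ on $\widehat T_N\setminus\{0\}$.

For $k\le N$ write $G_{Lr}/G_r=\prod_i(1-x_i)$. The numbers $x_i\in[0,1]$ are the
values $\varepsilon u_t$ for $t\in\mc T_{Lr}\setminus\mc T_r$, each taken twice,
together with
\[
 x_*=\frac{(1-L^{-1})\,u_1/(2r)}{1-\frac12(1-r^{-1})u_1}
 \in\Big[\frac{u_1}{3r},\frac{u_1}r\Big].
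\]
Therefore $\max_ix_i\le1-G_{Lr}/G_r\le\min(1,\sum_ix_i)$. Lemmas \ref{lem:u} and
\ref{lem:T}(a) give $\sum_ix_i\le CL^{2k}|p|^2$. If $Lr\ge t_\nu$, Lemma
\ref{lem:T}(b) gives $\max_ix_i\ge c\min(1,L^{2k}|p|^2)$. If $Lr<t_\nu$, the same
bound holds because $x_*\ge c|p|^2$ and $L^k\le C$. Thus
\[
 P_k\asymp\gamma_k\lambda^{-1}\min(1,L^{2k}|p|^2)\asymp\Gamma_k
\]
for all $p\ne0$. Letting $p\to0$ shows that $P_k(0)\ge0$.
\end{proof}

The part that depends on $A$ uses a multiplicity function that grows faster. Put
\[
 h(t)=1+\nu(t)+\psi(d_*t),\qquad
 \tilde h(t)=h(t)\Big(\int_t^\infty\frac{h(y)}{y^2}\,\dd y\Big)^{-1/2}.
\]
Then $\tilde h$ is non-decreasing, $\tilde h/h\to\infty$, and
$\int_1^\infty\tilde h(t)t^{-2}\,\dd t=2(\int_1^\infty h(t)t^{-2}\,\dd t)^{1/2}<\infty$.
Let $\tilde\nu$ be a truncation of $\tilde h$, with associated multisets
$\tilde{\mc T}_r$ and sums $\tilde S_r$.

\begin{lemma}\label{lem:compare}
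For every $B>0$ there is $C_B$ such that for all $r\ge1$ and all $p$
\[
 \tilde S_r\ge B\big(S_r+\psi(r|p|)\big)-C_B .
\]
\end{lemma}

\begin{proof}
Choose $t_B\ge1$ with $c_0\tilde\nu(t)\ge2Bh(t)$ for $t\ge t_B$. Lemma
\ref{lem:T}(c) gives $\tilde S_r\ge2B\psi(r|p|)-2B\psi(d_*t_B)$. The indices $j$
with $2^{-j}r<t_B$ contribute at most $(1+\log_2t_B)\nu(t_B)$ to $S_r$. For all
other indices $\tilde\nu(2^{-j}r)\ge2B\nu(2^{-j}r)$. Hence
$\tilde S_r\ge2BS_r-C_B$. Take the mean of the two inequalities.
\end{proof}

Choose a sequence $t_1,t_2,\dots$ and integers $0=J_0\le J_1\le\dots$ such that
$\tilde{\mc T}_{L^k}$ consists of $t_1,\dots,t_{J_k}$. For $|z|<1$ define
\begin{gather*}
 E_i(z)=\prod_{l=1}^i(1-u_{t_l}+zu_{t_l}),\qquad E_0=1,\\
 F_k(z)=\sum_{J_{k-1}<i\le J_k}u_{t_i}E_{i-1}(z)\quad(k\le N),\qquad
 F_{N+1}(z)=\frac{E_{J_N}(z)}{1-z}.
\end{gather*}

\begin{proposition}\label{prop:F}
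For each $p$, the $F_k$ are power series in $z$ with non-negative coefficients,
and $\sum_kF_k(z)=(1-z)^{-1}$. With $\rho$ as in \eqref{eq:rho} and
$p\in\widehat T_N\setminus\{0\}$,
\begin{equation}\label{eq:Fbound}
 \lambda^{-1}F_k(\rho)\le Ce^{-\psi(L^{k-1}|p|)}\,\Gamma_k(p).
\end{equation}
\end{proposition}

\begin{proof}
The coefficients are non-negative because $0\le u_t\le1$. From
$E_{i-1}-E_i=(1-z)u_{t_i}E_{i-1}$ we get
\begin{equation}\label{eq:tele}
 (1-z)F_k=E_{J_{k-1}}-E_{J_k}\qquad(k\le N),
\end{equation}
and so the sum telescopes.

Let $r=L^{k-1}$. The numbers $E_i(\rho)$ are non-negative and non-increasing in
$i$, and $E_{J_{k-1}}(\rho)\le e^{-(1-\rho)\tilde S_r}$. For $k\le N$ we can bound
$F_k(\rho)$ either by \eqref{eq:tele} or by its definition and the estimate
$\sum_{i\le J_k}u_{t_i}\le L^{2k}|p|^2$. This gives
\[
 F_k(\rho)\le\frac{\min(1,L^{2k}|p|^2)}{1-\rho}\,e^{-(1-\rho)\tilde S_r}.
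\]
The same holds for $k=N+1$, where the minimum equals $1$. Lemma \ref{lem:compare}
with $B=2/(1-\rho)$ and \eqref{eq:Klower} show that
$e^{-(1-\rho)\tilde S_r}\le C\gamma_ke^{-\psi(r|p|)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $p\in\widehat T_N\setminus\{0\}$ and any $A$ with $\norm{b_A(p)}<1$ define
\begin{equation}\label{eq:def}
 \hC_{A,k}=\frac{P_k}\Omega+V_{A,k},\qquad
 V_{A,k}=\frac{F_k(b_A)-F_k(0)}{\Omega\lambda}.
\end{equation}
The number $\omega$ does not enter this definition. By Propositions \ref{prop:P}
and \ref{prop:F} and by \eqref{eq:b},
\[
 \sum_{k=1}^{N+1}\hC_{A,k}=\frac{1+(1-b_A)^{-1}-1}{\Omega\lambda}=\hA^{-1}.
\]

(i) Let $k\le N$. Since $1-u_t+b_Au_t=1-\Omega^{-1}v_t\hA$, we have
\[
 \frac{F_k(b_A)}\lambda=\sum_{J_{k-1}<i\le J_k}v_{t_i}
 \prod_{l<i}\big(1-\Omega^{-1}v_{t_l}\hA\big).
\]
This is the symbol of a real polynomial in the commuting symmetric operators
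$\Delta$ and $\ms A$. By Lemma \ref{lem:T}(a) its range is at most
\[
 \sum_{l\le J_k}(t_l-1+R)\le R\sum_{l\le J_k}t_l\le L^k/8 .
\]
The same formula with $\Omega\lambda$ in place of $\hA$ gives $F_k(0)/\lambda$.
Thus \eqref{eq:def} extends to $p=0$ as the symbol of an operator on $\mc V_N$ of
range at most $L^k/4$, which is a polynomial in $A$. Because
$\hA(0)=0=\lambda(0)$, its value at $p=0$ is $P_k(0)/\Omega$. Removing this zero
mode adds the constant $M_k=-L^{-Nd}P_k(0)/\Omega\le0$ to the kernel. The operator
$\ms C_{A,N+1}=\ms C_A-\sum_{k\le N}\ms C_{A,k}$ is also symmetric, and it is real
if $A$ is.

(ii) and (iii). Let $A\in\mc E(\omega,\Omega)$. The matrix $b_A$ is non-negative
and $F_k-F_k(0)$ has non-negative coefficients, so $V_{A,k}\ge0$. By
\eqref{eq:rho}, the map $Z\mapsto V_{A+Z,k}$ is holomorphic for
$\norm Z<2\delta$. For $\norm Z\le\delta$ we estimate the power series term by
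term and use \eqref{eq:Fbound}:
\begin{equation}\label{eq:V}
 \norm{V_{A+Z,k}}\le\frac{F_k(\rho)}{\Omega\lambda}\le Ce^{-\psi(r|p|)}\,\Gamma_k .
\end{equation}
Together with Proposition \ref{prop:P} this proves (ii), and in particular
positivity. The term $P_k$ does not depend on $A$. Applying the Schwarz lemma and
Cauchy's estimate to \eqref{eq:V} on complex lines, we obtain \eqref{eq:diff} and
\begin{equation}\label{eq:Dl}
 \norm{D_A^\ell\hC_{A,k}(p)}\le C\,\ell!\,\delta^{-\ell}e^{-\psi(r|p|)}\,\Gamma_k(p)
 \qquad(\ell\ge1).
\end{equation}
Now \eqref{eq:quot} follows from the lower bound in (ii).

(iv) Let $\bar\gamma(\tau)=(1+\tau)^{-s}$ if $\ell=0$ and $s<\infty$, and
$\bar\gamma(\tau)=e^{-\psi(\tau)}$ otherwise. We use Fourier inversion, the bound
$|\xi^\alpha|\le|p|^{|\alpha|}$, and (ii) or \eqref{eq:Dl}. Splitting the sum over
$p$ into the shells $2^{i-1}<r|p|\le2^i$ and applying \eqref{eq:count}, we find
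\[
 \norm{\nabla^\alpha D_A^\ell\mc C_{A,k}(x)}\le
 C\,\ell!\,\delta^{-\ell}r^{-(d-2+|\alpha|)}
 \sum_{i\in\Z}2^{i(d+|\alpha|)}\min(L^2,4^{-i})\,\bar\gamma(2^{i-1}).
\]
The sum over $i\le0$ is at most $2$ if $d+|\alpha|>2$, and at most $C\ln L$ if
$d+|\alpha|=2$. The sum over $i>0$ converges by our assumption on $\alpha$, and is
bounded independently of $L$. The last claim follows from
$\sup_{\tau>0}\tau^{|\alpha|}e^{-\tau^\sigma/2}\le C^{|\alpha|}(|\alpha|!)^{1/\sigma}$.
\end{proof}

\section{Analyticity of the Renormalisation Map}\label{sec:map}

Let $\mu_{A,k}$ be the centred Gaussian measure on $\mc X_N$ whose covariance is
the operator $\ms C_{A,k}$ constructed above, for any choice of $\psi$ and $s$.
Tile $T_N$ by cubes of side $L^{k-1}$, called blocks, and let $|X|_{k-1}$ be the
number of blocks that meet a set $X$.

\begin{theorem}\label{thm:map}
For $q\in(1,\infty]$ there are $\delta_q,C_q>0$, independent of $L$, $N$ and $k$,
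with the following property. Let $A\in\mc E(\omega,\Omega)$, $1\le k\le N+1$ and
$\emptyset\ne X\subset T_N$. Let $F\in L^q(\mu_{A,k})$ depend only on
$\varphi|_X$. Then $I(Z)=\int F\,\dd\mu_{A+Z,k}$ is defined for real symmetric $Z$
with $\norm Z<\delta_q$. It extends holomorphically to complex symmetric $Z$ with
$\norm Z<\delta_q$, and
\begin{equation}\label{eq:holo}
 |I(Z)|\le\exp\big(C_q\norm Z^2|X|_{k-1}\big)\norm F_{L^q(\mu_{A,k})}.
\end{equation}
Moreover, for all $\ell\ge1$,
\begin{equation}\label{eq:mapder}
 \Big\lVert D_A^\ell\int F\,\dd\mu_{A,k}\Big\rVert\le
 C_q^\ell\Big(\ell!+\sqrt{\ell!}\;|X|_{k-1}^{\ell/2}\Big)\norm F_{L^q(\mu_{A,k})}.
\end{equation}
\end{theorem}

\begin{remark}
Applied to $F(\phi+\cdot)$, the theorem controls the convolution of $F$ with
$\mu_{A,k}$. In \cite[Theorem 4.5]{Buc} the factor in \eqref{eq:mapder} is
$C(q,L,\ell)(D/L^{k-1})^{d\ell/2}$, where $D\ge L^{k-1}$ is the diameter of $X$.
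One always has $|X|_{k-1}\le(4D/L^{k-1})^d$. For a row of $n$ blocks we obtain
$n^{\ell/2}$ instead of $n^{d\ell/2}$, and distances between different parts of
$X$ play no role.
\end{remark}

As in \cite{Buc}, the proof rests on a Hilbert--Schmidt bound for the relative
change of the covariance. We localise this bound by a partition of unity instead
of passing to a smaller torus. Write $r=L^{k-1}$ and $\ms C=\ms C_{A,k}$, extended
by zero on constant fields. Let $\ms W$ be the operator on $\mc X_N$ with symbol
$e^{-\psi(r|p|)}$. Let $U\subset\mc V_N$ be the space of fields supported in $X$,
and let $\Pi$ be the orthogonal projection of $\mc X_N$ onto $H=\ms C^{1/2}U$.

\begin{lemma}\label{lem:loc}
We have $\tr(\Pi\ms W^2)\le C|X|_{k-1}$.
\end{lemma}

\begin{proof}
Step 1: Reduction to a subspace. Let $\ms K=K_r(-\Delta)$ on $\mc V_N$, with $K_r$
from \eqref{eq:K}. This operator is symmetric and invertible, and $\ms K^2$ has
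symbol $\gamma_k$. For $f\in U$ the field $\ms Kf$ is supported in the set $Y$ of
points within distance $r$ of $X$.

For $w\in r\Z^d/L^N\Z^d$ let $\chi_w$ be the periodisation of
$x\mapsto\prod_j(1-|x_j-w_j|/r)_+$. These functions form a partition of unity,
$|\nabla\chi_w|\le C/r$, and $\chi_w(x)=0$ unless $|x-w|_\infty<r$. Let $\mc I$ be
the set of those $w$ for which $\chi_w$ does not vanish identically on $Y$. Then
$|\mc I|\le5^d|X|_{k-1}$ and $\sum_{w\in\mc I}\chi_w=1$ on $Y$. Put
\[
 U_0=\Big\{f\in U:\ \sum_x\chi_w(x)(\ms Kf)(x)=0\text{ for all }w\in\mc I\Big\},
\]
and let $\Pi_0$ be the orthogonal projection onto $\ms C^{1/2}U_0$. Then
$\Pi-\Pi_0$ is a projection of rank at most $m|\mc I|$, and $\norm{\ms W}\le1$. If
$y$ is a standard Gaussian vector in $\mc X_N$, it follows that
\begin{equation}\label{eq:split}
 \tr(\Pi\ms W^2)\le m|\mc I|+\E\norm{\Pi_0\ms Wy}^2 .
\end{equation}

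Step 2: A deterministic bound. Define
\[
 \eta=\ms K^{-1}\ms C^{1/2}\ms Wy,\qquad
 \tilde\eta=\sum_{w\in\mc I}\chi_w\,\big(\eta-\eta(w)\big).
\]
Let $f\in U_0$ and $g=\ms Kf$. By the definition of $U_0$, the field $g$ has sum
zero and
\[
 \langle\ms C^{1/2}f,\ms Wy\rangle=\langle g,\eta\rangle=\langle g,\tilde\eta\rangle .
\]
The Cauchy--Schwarz inequality in Fourier space gives
\[
 \langle g,\tilde\eta\rangle^2\le
 \Big(L^{-Nd}\sum_{p\ne0}\frac{\gamma_k(p)|\widehat f(p)|^2}{L^{-2k}+\lambda(p)}\Big)
 \big(L^{-2k}\norm{\tilde\eta}^2+\norm{\nabla\tilde\eta}^2\big).
\]
By the lower bound in Theorem \ref{thm:main}(ii), the first factor is at most
$C\norm{\ms C^{1/2}f}^2$. Taking the supremum over $f$ we obtain
\begin{equation}\label{eq:energy}
 \norm{\Pi_0\ms Wy}^2\le C\big(r^{-2}\norm{\tilde\eta}^2+\norm{\nabla\tilde\eta}^2\big).
\end{equation}

Step 3: The expectation. The field $\eta$ is stationary, and its covariance has
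symbol $\gamma_k^{-1}e^{-2\psi(r|p|)}\hC_{A,k}\le C|p|^{-2}e^{-2\psi(r|p|)}$.
Summing over dyadic shells with \eqref{eq:count}, we get
\[
 \E|\nabla\eta(x)|^2\le CL^{-Nd}\sum_{p\ne0}e^{-2\psi(r|p|)}\le Cr^{-d}.
\]
The triangle inequality along a lattice path then gives
$\E|\eta(x)-\eta(w)|^2\le Cr^{2-d}$ for $|x-w|_\infty\le r$. We have
\[
 \nabla_j\tilde\eta(x)=\sum_{w\in\mc I}\Big(\chi_w(x+e_j)\nabla_j\eta(x)
 +\nabla_j\chi_w(x)\big(\eta(x)-\eta(w)\big)\Big).
\]
Only those $w$ with $|x-w|_\infty\le r$ contribute, and there are at most $3^d$ of
them. Hence $\E\big(r^{-2}|\tilde\eta(x)|^2+|\nabla\tilde\eta(x)|^2\big)\le Cr^{-d}$.
The left side vanishes for all but at most $(3r)^d|\mc I|$ points $x$. So the
expectation of \eqref{eq:energy} is at most $C|\mc I|$, and \eqref{eq:split}
finishes the proof.
\end{proof}

We also need a standard Gaussian computation.

\begin{lemma}\label{lem:gauss}
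Let $\mu$ be the standard Gaussian measure on $\R^n$ and let $a\ge1$. For a
complex symmetric matrix $T$ with $\norm T\le1/(4a)$ put $B=T(1+T)^{-1}$ and
\[
 \Phi_T(y)=\exp\big(\tfrac12y^TBy+\tfrac12\tr\log(1-B)\big).
\]
If $T$ is real, $\Phi_T\,\dd\mu$ is the centred Gaussian measure with covariance
$1+T$. In general $|\Phi_T(y)|\le C_ne^{|y|^2/(6a)}$ and
$\norm{\Phi_T}_{L^a(\mu)}\le\exp(2a\norm T_\HS^2)$.
\end{lemma}

\begin{proof}
The first claim holds because $1-B=(1+T)^{-1}$. We have $\norm B\le1/(3a)$, which
gives the pointwise bound, and $\norm B_\HS\le\frac43\norm T_\HS$. The matrix
$B'=\frac12(B+\overline B)$ is real and symmetric, and its two norms are at most
those of $B$. Gaussian integration gives
\[
 \ln\int|\Phi_T|^a\,\dd\mu=-\tfrac12\tr\log(1-aB')
 +\tfrac a2\operatorname{Re}\tr\log(1-B).
\]
For $\norm M\le\frac12$ the logarithmic series shows that
$|\tr\log(1-M)+\tr M|\le\norm M_\HS^2$. The linear terms above cancel. Hence the
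right side is at most $\frac12(a^2+a)\norm B_\HS^2\le2a^2\norm T_\HS^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:map}]
For $\norm Z\le\delta$ consider, on the complexification of $\mc X_N$, the
symmetric operator
\[
 \ms T_Z=\ms C^{-1/2}(\ms C_{A+Z,k}-\ms C)\,\ms C^{-1/2}.
\]
By \eqref{eq:diff} and Theorem \ref{thm:main}(ii) its symbol has norm at most
$C\norm Ze^{-\psi(r|p|)}$. In other words $\norm{\ms T_Z\ms W^{-1}}\le C\norm Z$.
Let $T_Z=\Pi\ms T_Z\Pi$, regarded as an operator on the complexification of $H$.
Lemma \ref{lem:loc} gives
\begin{equation}\label{eq:TZ}
 \norm{T_Z}\le\norm{\ms T_Z}\le C\norm Z,\qquad
 \norm{T_Z}_\HS^2\le C\norm Z^2\norm{\ms W\Pi}_\HS^2\le C\norm Z^2|X|_{k-1}.
\end{equation}
Let $a$ be the exponent conjugate to $q$. Choose $\delta_q\le\delta$ so that
$\norm{\ms T_Z}\le1/(4a)$ for $\norm Z<\delta_q$.

For real $Z$ in this ball, $\ms C_{A+Z,k}=\ms C^{1/2}(1+\ms T_Z)\ms C^{1/2}$ is
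positive. Under $\mu_{A+Z,k}$ the vector $y=\ms C^{-1/2}\varphi$ has covariance
$1+\ms T_Z$, so $\Pi y$ has covariance $1+T_Z$ on $H$. For $f\in U$ we have
$\langle f,\varphi\rangle=\langle\ms C^{1/2}f,\Pi y\rangle$. Thus $\varphi|_X$ is
determined by $\Pi y$, and $F(\varphi)=\tilde F(\Pi y)$ for a function $\tilde F$
that does not depend on $Z$. If $\mu$ is the standard Gaussian measure on $H$,
then $\norm{\tilde F}_{L^q(\mu)}=\norm F_{L^q(\mu_{A,k})}$ and
\[
 I(Z)=\int_H\tilde F\,\Phi_{T_Z}\,\dd\mu .
\]
The integrand is holomorphic in $Z$. It is dominated by a multiple of
$|\tilde F(y)|e^{|y|^2/(6a)}$, which is integrable by H\"older's inequality. The
formula therefore defines the holomorphic extension. H\"older's inequality, Lemma
\ref{lem:gauss} and \eqref{eq:TZ} give \eqref{eq:holo}.

Finally, apply Cauchy's estimate on a circle of radius
$\tau=\min(\delta_q/2,(\ell/|X|_{k-1})^{1/2})$. It bounds the $\ell$-th derivative
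by $\ell!\,\tau^{-\ell}e^{C_q\ell}\norm F_{L^q}$. Since
$\ell!\,\ell^{-\ell/2}\le\sqrt{\ell!}$, we obtain \eqref{eq:mapder} after
enlarging $C_q$.
\end{proof}

\begin{remark}
The factor $|X|_{k-1}^{1/2}$ in \eqref{eq:mapder} for $\ell=1$, $q=2$ is optimal.
Fix $A$, let the constants depend on it, and take $X=T_N$ and $k\le N$. The
operators $\ms B_j=-\frac{\dd}{\dd t}\ms C_{tA,j}|_{t=1}$ add up to $\ms C_A$.
For $\theta\le r|p|\le2\theta$, the bound \eqref{eq:Dl} and $e^{-\psi(t)}\le C/t$
give
\[
 \sum_{j\ne k}\norm{\hB_j(p)}\le C\big(\theta^2+(L\theta)^{-1}\big)|p|^{-2}.
\]
Fix a small $\theta$ and let $L$ be large. Then
$\hB_k\ge\frac12\hA^{-1}\ge\frac12\hC_{A,k}$ for these $p$, and there are at least
$c|X|_{k-1}$ of them. So $T=\ms C^{-1/2}\ms B_k\ms C^{-1/2}$ satisfies
$\norm T_\HS^2\ge c|X|_{k-1}$. The function $F=\langle y,Ty\rangle-\tr T$, with
$y=\ms C^{-1/2}\varphi$, has $L^2$ norm $\sqrt2\norm T_\HS$, while
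$\frac{\dd}{\dd t}\int F\,\dd\mu_{tA,k}|_{t=1}=-\norm T_\HS^2$.
\end{remark}

\appendix
\section{Proof of Theorem \ref{thm:converse}}

The argument is a uniform version of the classical obstruction given by the
logarithmic integral, see \cite{Ing,Koo}. We use two standard facts. Bernstein's
inequality states that a finite sum $g$ of exponentials $e^{i\beta t}$ with real
frequencies $|\beta|\le\sigma$ satisfies $\sup_\R|g'|\le\sigma\sup_\R|g|$. If $g$
is entire and bounded in the upper half plane, then for $\theta>0$
\begin{equation}\label{eq:poisson}
 \ln|g(i\theta)|\le\frac\theta\pi\int_\R\frac{\ln|g(t)|}{t^2+\theta^2}\,\dd t .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Constants may depend on $L$ and $A$ in this proof. Put $\ms B_k=\ms C_{A,k}$ in
case (a), and $\ms B_k=-\frac{\dd}{\dd t}\ms C_{tA,k}|_{t=1}$ in case (b). In both
cases $\sum_k\ms B_k=\ms C_A$, the kernel $\mc B_k$ is constant on
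$\{|x|_\infty\ge L^k/2\}$ for $k\le N$, and
\[
 \norm{\hB_k(p)}\le C|p|^{-2}e^{-\psi(L^{k-1}|p|)}.
\]
In case (b) we used that $0\le\hC_{A,k}\le\hA^{-1}$.

Fix $K\ge1$, put $r=L^K$ and $\sigma=R+1$, and let $N>K$. For $k\le K$ subtract
from $\mc B_k$ its constant value far from the origin. The result $\mc B_k^0$ is
supported in $\{|x|_\infty<r/2\}$, and we regard it as a function on $\Z^d$. Its
Fourier transform is a trigonometric polynomial which agrees with $\hB_k$ on
$\widehat T_N\setminus\{0\}$. Let $Q_N(\vartheta)$ be the $(1,1)$ entry of
\[
 1-\hA(p)\sum_{k\le K}\hB^0_k(p)\qquad\text{at }p=(\vartheta,0,\dots,0).
\]
This is a trigonometric polynomial of degree at most $r/2+R\le\sigma r-\frac12$,
and $Q_N(0)=1$. On $\widehat T_N\setminus\{0\}$ the matrix above equals
$\hA\sum_{k>K}\hB_k$. Since $\psi$ is a weight, $e^{-\psi(t)/2}\le C/t$ for all
$t>0$. Therefore
\begin{equation}\label{eq:Q}
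 |Q_N(\vartheta)|\le C\sum_{k>K}e^{-\psi(L^{k-1}|\vartheta|)}
 \le\frac C{r|\vartheta|}\,e^{-\psi(r|\vartheta|)/2}
\end{equation}
for all non-zero $\vartheta\in2\pi L^{-N}\Z\cap(-\pi,\pi)$.

These grids increase with $N$ and their union is dense. A trigonometric
polynomial of the given degree is determined by its values on one sufficiently
fine grid. So the $Q_N$ are bounded in a finite dimensional space, and a
subsequence converges to some $Q$ with $Q(0)=1$. As $Q$ is continuous and $\psi$
is monotone, $Q$ satisfies \eqref{eq:Q} for all $0<|\vartheta|<\pi$.

By \eqref{eq:Q}, the function $r\sin(\vartheta/2)Q(\vartheta)$ is bounded on $\R$
by a constant independent of $K$. It vanishes at $0$, and its frequencies are at
most $\sigma r$. By Bernstein's inequality its modulus is at most
$Cr|\vartheta|$. Hence $|Q|\le C$ on $\R$.

Now let $g(z)=e^{i\sigma z}Q(z/r)$. This is a polynomial in $e^{iz/r}$ with
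frequencies in $[0,2\sigma]$. Bernstein's inequality and the maximum principle
give $|g|+|g'|\le C$ in the closed upper half plane. Since $g(0)=1$, there is
$\theta\in(0,1)$, independent of $K$, with $|g(i\theta)|\ge\frac12$. By
\eqref{eq:Q} we have $|g(t)|\le Ce^{-\psi(t)/2}$ for $1\le t\le r$. Thus
\eqref{eq:poisson} yields
\[
 -\ln2\le\ln C-\frac\theta{2\pi}\int_1^{L^K}\frac{\psi(t)}{t^2+\theta^2}\,\dd t .
\]
Letting $K\to\infty$ proves \eqref{eq:ingham}.
\end{proof}

\end{document}
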